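\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\cc}{\mathbf c}
\newcommand{\cmin}{\mathbf c_{\min}}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Equations for unipotent varieties attached to elliptic classes}
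\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected group and $\cc$ an elliptic conjugacy class in its Weyl group. Let $X$ be the closure of the unipotent class that Lusztig attaches to $\cc$. Every distinguished class arises in this way. We show that, over $\CC$, the leading forms of the equations of $X$ cut out the union of the $G$-Schubert varieties indexed by the minimal length elements of $\cc$.

For 22 of the 26 distinguished classes in the exceptional groups, including $F_4(a_3)$ and $E_8(a_7)$, and for three classical families, the leading forms make up the whole ideal of this union, in every characteristic. In these cases we obtain generators for the ideal of $X$, a positive formula for the $G$-module $\CC[X]$, and the normality of $X$ in all characteristics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
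Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $k$. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$, and call the roots of $U$ positive. Let $W$ be the Weyl group, with length function $\ell$ and Bruhat order $\le$. When $k=\CC$, let $V_\lambda$ be the simple module of highest weight $\lambda$.

Over $\CC$ the exponential map identifies nilpotent orbit closures with unipotent class closures, and we work in the group. The group version of Kostant's theorem \cite{Kos63} is due to Steinberg \cite{Ste65}: the ideal of the full unipotent variety is generated by the functions $\tr(g,V_\varpi)-\dim V_\varpi$, for $\varpi$ fundamental.

\subsection{}
Weyman \cite{Wey89} found equations for all nilpotent orbit closures in type $A$, and Broer \cite{Bro93} for the subregular orbit in every type. Johnson and Sommers \cite{JS17} extended Broer's theorem to the Richardson orbits whose Levi subalgebra has orthogonal short simple roots. Their method removes one root at a time. In $E_8$ it reaches codimension $8$ in the nilpotent cone. The orbit $E_8(a_7)$, treated below, has codimension $32$.

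We take a different route, and degenerate the variety to a union of Schubert varieties. For the full unipotent variety such a union already appears in He's description of its closure in the wonderful compactification \cite{He06}; see also \cite{HT08}.

\subsection{}
Fix a regular dominant cocharacter $\xi$ and put $t_z=\xi(z^{-1})$. A function $f\in k[G]$ has \emph{degree at most $n$} if $z^nf(a\,t_z\,b)$ is regular on $G\times G\times\A^1$. The value at $z=0$, for the least such $n$, is the \emph{leading form} of $f$.

Let $\B=G/B\times B^-\backslash G$. Let $\LL_\lambda$ be the line bundle on $\B$ whose sections satisfy $F(atu,u^-t'b)=\lambda(tt')F(a,b)$. The associated graded ring of $k[G]$ is
\[
R=\bigoplus_{\lambda\text{ dominant}}H^0(\B,\LL_\lambda),
\]
where the $\lambda$-component $R_\lambda$ has degree $\langle\lambda,\xi\rangle$ (see \cite{Vin95} and \cite[II.4.20]{Jan03}). Over $\CC$, for $A\in\End V_\lambda$, the leading form of $\tr(Ag)$ is $\tr(A\,a\,p_\lambda\,b)$. Here $p_\lambda$ is the $T$-equivariant projection onto the highest weight line. For an ideal $I\subset k[G]$, let $\gr I\subset R$ be the ideal of leading forms.

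The closures of the $G$-orbits in $\B$ are the \emph{$G$-Schubert varieties}
\[
Z_v=\{(aB,B^-b)\mid ba\in\overline{B^-vB}\},\qquad v\in W.
\]
The codimension of $Z_v$ is $\ell(v)$, and $Z_v\subset Z_w$ exactly when $v\ge w$.

Let $\cc$ be an \emph{elliptic} conjugacy class in $W$, meaning that its elements fix no nonzero vector in the reflection representation. Let $\cmin$ be the set of its elements of minimal length, and $l$ that length. Put
\[
Z=\bigcup_{w\in\cmin}Z_w ,
\]
and let $J=\bigoplus J_\lambda\subset R$ be the ideal of $Z$.

We say that $X\subset G$ is \emph{of type $\cc$} if it is the closure of a conjugacy class of codimension $l$ which meets $BwB$ for some $w\in\cmin$. Lusztig \cite{Lus11} showed that over $\CC$ there is a unipotent class of each type $\cc$, and that every distinguished class occurs. In $E_8$ this gives 30 of the 70 classes. Put $\Sigma_v=(U\cap\dot vU^-\dot v^{-1})\dot v$.

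\subsection{}
Our first result applies to all of these classes.

\begin{theorem}\label{main1}
Let $k=\CC$, and let $X$ be of type $\cc$, with ideal $I$. Let $d=|X\cap\Sigma_w|$ for $w\in\cmin$.
\begin{enumerate}
\item The radical of $\gr I$ is $J$, and each component has multiplicity $d$.
\item Suppose that $d=1$. Suppose also that $X\cap Bw'B$ is irreducible whenever $w'$ is elliptic, has minimal length in its class, and lies above an element of $\cmin$. Then $\gr I=J$ and $X$ is normal.
\end{enumerate}
\end{theorem}

Table \ref{table} lists classes $\cc$ by their characteristic polynomials, with $\phi_i$ the $i$-th cyclotomic polynomial. The smallest rotation angle of $\cc$ is $2\pi/m$. Each row also gives a Levi subgroup $L$ of a parabolic subgroup $P=LU_P$, and the name of its Richardson class over $\CC$. In each row $\dim L=l$. The data can be found in \cite{GP00} and \cite[Ch.~13]{Car85}.

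\begin{table}[ht]
\caption{The classes in Theorem \ref{main2}}\label{table}
\footnotesize
\begin{tabular}{llllll}
$G$ & class & $\cc$ & $m$ & $L$ & $l$\\ \hline
any & regular & Coxeter & $h$ & $T$ & rank\\
$C_n$ & $[(2b)^j]$, $n=bj$ & $(x^b+1)^j$ & $2b$ & $GL_j^{\,b}$ & $bj^2$\\
$C_n$ & $[2n-2s,2s]$, $2\le 2s\le n$ & $(x^{n-s}+1)(x^s+1)$ & $2n-2s$ & $sA_1\subset A_{n-1}$ & $n+2s$\\
$D_n$ & $[2n-2s-1,2s+1]$, $2s+2\le n$ & $(x^{n-s-1}+1)(x^{s+1}+1)$ & $2n-2s-2$ & $sA_1\subset A_{n-1}$ & $n+2s$\\ \hline
$G_2$ & $G_2(a_1)$ & $\phi_3$ & 3 & $\tilde A_1$ & 4\\
$F_4$ & $F_4(a_1)$ & $\phi_8$ & 8 & $\tilde A_1$ & 6\\
 & $F_4(a_2)$ & $\phi_6^2$ & 6 & $A_1+\tilde A_1$ & 8\\
 & $F_4(a_3)$ & $\phi_4^2$ & 4 & $A_1+\tilde A_2$ & 12\\
$E_6$ & $E_6(a_1)$ & $\phi_9$ & 9 & $A_1$ & 8\\
 & $E_6(a_3)$ & $\phi_3\phi_6^2$ & 6 & $3A_1$ & 12\\
$E_7$ & $E_7(a_1)$ & $\phi_2\phi_{14}$ & 14 & $A_1$ & 9\\
 & $E_7(a_2)$ & $\phi_2\phi_6\phi_{12}$ & 12 & $2A_1$ & 11\\
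 & $E_7(a_3)$ & $\phi_2\phi_6\phi_{10}$ & 10 & $(3A_1)'$ & 13\\
 & $E_7(a_5)$ & $\phi_2\phi_6^3$ & 6 & $2A_2+A_1$ & 21\\
$E_8$ & $E_8(a_1)$ & $\phi_{24}$ & 24 & $A_1$ & 10\\
 & $E_8(a_2)$ & $\phi_{20}$ & 20 & $2A_1$ & 12\\
 & $E_8(a_3)$ & $\phi_6\phi_{18}$ & 18 & $3A_1$ & 14\\
 & $E_8(a_4)$ & $\phi_{15}$ & 15 & $4A_1$ & 16\\
 & $E_8(a_5)$ & $\phi_{12}^2$ & 12 & $A_2+3A_1$ & 20\\
 & $E_8(a_6)$ & $\phi_{10}^2$ & 10 & $2A_2+2A_1$ & 24\\
 & $E_8(a_7)$ & $\phi_6^4$ & 6 & $A_4+A_3$ & 40
\end{tabular}
\end{table}

\begin{theorem}\label{main2}
Let $k$ have any characteristic. For a row of Table \ref{table}, let $X=\bigcup_{g}gU_Pg^{-1}$, with ideal $I$.
\begin{enumerate}
\item $\gr I=J$.
\item $I$ is generated by any lifts to $I$ of bases of the spaces $J_\lambda$, where $\lambda$ runs over the sums of distinct fundamental weights.
\item $X$ is normal.
\end{enumerate}
\end{theorem}

Over $\CC$ the equations have a canonical form. Let $M_\lambda\subset\End V_\lambda$ be the span of the $G$-conjugates of the rank one operators $p_\lambda\dot w$, for $w\in\cmin$. It is a sum of the cyclic submodules of $V_\lambda\otimes V_\lambda^*$ studied by Kumar \cite{Kum88}. Let $M_\lambda^\perp$ be its orthogonal space for the trace form.

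\begin{corollary}\label{explicit}
Let $k=\CC$ and let $X$ be as in Theorem \ref{main2}.
\begin{enumerate}
\item The map $A\mapsto\tr(Ag)$ gives an isomorphism of $G$-modules $\bigoplus_\lambda M_\lambda\simeq\CC[X]$.
\item For each $A\in M_\lambda^\perp$ there are unique $A_\mu\in M_\mu$ such that
\[
\tr(Ag)-\sum_\mu\tr(A_\mu g)
\]
vanishes on $X$. If $A_\mu\ne0$, then $\lambda-\mu$ is a nonzero, nonnegative rational combination of simple roots. As $A$ runs over bases of the $M_\lambda^\perp$, these functions form a basis of $I$.
\end{enumerate}
\end{corollary}

These results do not solve the problem for all nilpotent varieties. They concern only the classes attached to elliptic elements. For the four distinguished classes $E_7(a_4)$, $E_8(b_4)$, $E_8(b_5)$ and $E_8(b_6)$ we obtain only Theorem \ref{main1}(1). Also, the generators form a Gr\"obner basis and are usually not minimal. Normality over $\CC$ was already known for many rows of the table \cite{Bro94,Bro98}, and Thomsen \cite{Tho00} treated Levi subgroups with orthogonal short simple roots in good characteristic.

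\subsection{}
Each $Z_w$ appears in the limit because a torus contracts the He--Lusztig slice $\Sigma_w$ to a point (\S\ref{slices}). In \S\ref{components} we show that such a component can meet only others of the same kind in codimension one. This proves Theorem \ref{main1}(1). In \S\ref{gluing} we glue the components and prove part (2). The idea of using normality of the components to show that a generically reduced limit is reduced comes from Brion \cite{Bri03} and Knutson \cite{Knu07}. In \S\ref{cases} we check the hypotheses by counting points with the Hecke algebra, as Lusztig does in \cite{Lus11}, and then pass to positive characteristic. The generators are found in \S\ref{generators}.

\section{Slices and Schubert varieties}\label{slices}

We use three groups of known results.

\smallskip
\noindent\textbf{(W)} (\cite[\S\S3.1--3.2]{GP00}, \cite{HN12}.) A \emph{cyclic shift} replaces $v_1v_2$ by $v_2v_1$, where the lengths add in both products. Any two elements of $\cmin$ are related by cyclic shifts. If $v$ does not have minimal length in its class, then cyclic shifts lead to an element with a reduced expression $sys$, with $s$ simple. An element of minimal length is elliptic exactly when every simple reflection occurs in it.

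\smallskip
\noindent\textbf{(HL)} (\cite[1.2, 3.6]{HL12}.) If $w$ is elliptic of minimal length, conjugation gives an isomorphism $U\times\Sigma_w\to U\dot wU$. This holds for every representative $\dot w$, so $U\times T\Sigma_w\simeq BwB$.

\smallskip
\noindent\textbf{(S)} (\cite[\S\S1.4, 2.3, 3.1--3.3]{BK05}.) Each $Z_v$ is normal, and intersections of unions of the $Z_v$ are reduced. For such a union $Y$ and for $\lambda$ dominant, $R_\lambda\to H^0(Y,\LL_\lambda)$ is onto, and the dimension of the target does not depend on $k$.

\smallskip
Rotating a reduced word for an element of $\cmin$ gives another such word, since the length cannot drop.

A reduced word $s_1\cdots s_n$ for $v$, with simple roots $\alpha_i$, gives coordinates on $\Sigma_v$:
\[
\sigma(a)=x_{\alpha_1}(a_1)\dot s_1\cdots x_{\alpha_n}(a_n)\dot s_n .
\]
Here $\dot s$ is the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Put $\beta_i=s_1\cdots s_{i-1}\alpha_i$. For $h,\tau\in T$,
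\begin{equation}\label{conj}
h\,\tau\sigma(a)\,h^{-1}=\tau\,h\,v(h)^{-1}\,\sigma(a'),\qquad a_i'=\beta_i(v(h))\,a_i .
\end{equation}
If deleting the $j$-th letter leaves a reduced word for $w$, then the scheme $\Sigma_v\cap B^-wB$ is the $j$-th coordinate axis with the origin removed.

\begin{lemma}\label{positive}
Let $w$ be elliptic of minimal length, and put $\mu_i=(1-w)^{-1}\beta_i$. Then $\langle\mu_i,\xi\rangle>0$ for every regular dominant $\xi$.
\end{lemma}

\begin{proof}
Write $\xi=\eta-w^{-1}\eta$. Since $\mu_i\neq 0$, it is enough to treat a dense set of real $\xi$, so we may assume that $\eta$ is regular. For each $w$-orbit of roots consider the periodic sequence $y_j=\langle w^j\gamma,\eta\rangle$. We have $y_j-y_{j+1}=\langle w^j\gamma,\xi\rangle$. So $y_j$ is a local maximum exactly when $w^{j-1}\gamma<0<w^j\gamma$, that is, when $w^j\gamma$ is one of the $\beta_i$. There are $\ell(w)$ local maxima in all.

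The total number of indices with $y_{j-1}<0<y_j$ is the length of $w$ relative to the chamber of $\eta$. This is the length of a conjugate of $w$, so it is at least $\ell(w)$. Each such index starts a run of positive terms, and each run contains a local maximum. Hence every local maximum is positive. Finally, $\langle\beta_i,\eta\rangle=\langle\mu_i,\xi\rangle$.
\end{proof}

Fix $e>0$ such that $e(1-w)^{-1}$ preserves the weight lattice for every elliptic $w$.

\begin{lemma}\label{finite}
Let $k=\CC$, let $X$ be of type $\cc$, and let $w\in\cmin$. Then $X\cap\Sigma_w$ is nonempty, finite and reduced, and its cardinality $d$ does not depend on $w$. For each point $\tau\sigma(a)$ of $X\cap T\Sigma_w$ there is a point $\sigma(c)\in X\cap\Sigma_w$ with
\begin{equation}\label{monomial}
a_i^e=c_i^e\,(e\mu_i)(\tau)^{-1}\quad\text{for all }i .
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in BwB$. Under the Killing form, a vector orthogonal to the tangent spaces of both $BwB$ and the class of $g$ lies in $\operatorname{Lie}U$ and is fixed by $g$. It is zero by (HL). So every class meets $BwB$ transversally.

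By \eqref{conj}, conjugation $T\times\Sigma_w\to T\Sigma_w$ is finite, \'etale and onto. With (HL), this shows that a class of codimension $l'$ which meets $BwB$ meets $\Sigma_w$ in a nonempty smooth scheme of dimension $l-l'$. Rotating a word gives an isomorphism of slices that preserves conjugacy classes. The first assertion now follows from (W), and the second from \eqref{conj}.
\end{proof}

The open $G\times G$-orbit in $\Spec R$ is a $T$-torsor over $\B$. Let $\hat Z_v^\circ$ be the preimage of $Z_v$ and $\hat Z_v$ its closure. Put $\hat Z=\Spec R/J$.

\begin{lemma}\label{cone}
Let $w\in\cmin$. Then $H^0(Z_w,\LL_\lambda)=0$ unless $\lambda$ is dominant. The variety $\hat Z_w$ is normal, and $\hat Z_w\setminus\hat Z_w^\circ$ has codimension at least $2$.
\end{lemma}

\begin{proof}
Suppose $\langle\lambda,\alpha^\vee\rangle<0$ for a simple root $\alpha$, and let $s=s_\alpha$. If $ws>w$ or $sw>w$, then $Z_w$ is a union of lines of type $s$ in one factor of $\B$. On these lines $\LL_\lambda$ has negative degree.

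Otherwise minimality forces $sw=ws$ and $w\alpha=-\alpha$. Then the open orbit of $Z_w$ is covered by the complete curves $\{(ahB,B^-\dot wh^{-1}a^{-1})\}$, where $h$ runs over the $SL_2$ attached to $\alpha$. On these curves $\LL_\lambda$ has degree $2\langle\lambda,\alpha^\vee\rangle$. This proves the vanishing.

Now (S) gives $k[\hat Z_w^\circ]=k[\hat Z_w]$. Since $\hat Z_w^\circ$ is normal, the other two claims follow.
\end{proof}

\section{Finding the components}\label{components}

In this section $k=\CC$ and $X$ is of type $\cc$.

\subsection{The two families}
Let $\V$ be the spectrum of the Rees algebra $\bigoplus_n\CC[X]_{\le n}z^n$. Its fibre over $z=0$ is $\Spec R/\gr I$. Let $\X\subset G\times\A^1$ be the closure of
\[
\{(g,z)\mid z\ne0,\ t_zg\in X\}.
\]
The formula $(a,g,z)\mapsto(a\,t_zg\,a^{-1},z)$ extends to a morphism
\begin{equation}\label{chart}
G\times\X\to\V .
\end{equation}
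This morphism is smooth, and its image over $z=0$ is the part of the fibre in the open orbit of $\Spec R$. For $X=G$ this is checked fibre by fibre. The general case follows by base change.

For $u\in U$ and $u^-\in U^-$, the maps
\begin{equation}\label{autos}
g\mapsto(t_z^{-1}ut_z)\,g\,u^{-1},\qquad g\mapsto u^-g\,(t_zu^-t_z^{-1})^{-1}
\end{equation}
are automorphisms of $G\times\A^1$ which preserve $\X$. The factors in parentheses equal $1$ at $z=0$. Hence for each $v$ they give a map
\begin{equation}\label{etale}
(U^-\cap\dot vU^-\dot v^{-1})\times U\times T\Sigma_v\times\A^1\to G\times\A^1
\end{equation}
which is \'etale along $z=0$. Put $\X_v=\X\cap(T\Sigma_v\times\A^1)$. Near $B^-vB\times\{0\}$, the variety $\X$ is \'etale locally the product of $\X_v$ and an affine space. In particular $\X_v$ is the closure of its part over $z\ne0$.

\begin{proposition}\label{opencell}
Let $w\in\cmin$. Near $B^-wB$, the special fibre of $\X$ is $B^-wB$, with multiplicity $d$.
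\end{proposition}

\begin{proof}
Apply \eqref{monomial} with $t_z\tau$ in place of $\tau$. On each component of $\X_w$, the function $a_i^e$ is a constant times a character of $\tau$ times $z^{e\langle\mu_i,\xi\rangle}$. The exponent is positive by Lemma \ref{positive}. So $\X_w\to T\times\A^1$ is finite of degree $d$, and its special fibre is supported on $T\dot w$.
\end{proof}

\subsection{Codimension one}
Let $v$ have length $l+1$ and lie above some $w\in\cmin$. Fix a reduced word for $v$. Then $w=s_{\beta_j}v$ is obtained by deleting a letter $j$. Since $w$ is elliptic, $D=(T^v)^\circ$ has dimension one and $\beta_j$ is nontrivial on $D$. By \eqref{conj}, $D$ acts on each $\tau\Sigma_v$, scaling $a_i$ by $\beta_i$.

Let $\tau$ be the generic point of $T$. Let $\KK$ be an algebraic closure of $\CC(T)((z))$, with valuation ring $\mathfrak o$. A \emph{$w$-point} is a point $a\in\mathfrak o^{l+1}$ such that $t_z\tau\sigma(a)\in X$ and the reduction of $\sigma(a)$ lies in $B^-wB$. The second condition says that $a_j$ is a unit and the other coordinates have positive valuation. Using $D(\mathfrak o)$ we can normalize a $w$-point so that $a_j=1$.

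\begin{proposition}\label{flip}
There are exactly two elements $w,w'\in\cmin$ below $v$. The $D(\KK)$-orbit of each $w$-point contains a $w'$-point, and conversely.
\end{proposition}

\begin{proof}
The statement does not depend on the reduced word.

\emph{Step 1. If $v'=v_2v_1$ is a cyclic shift of $v=v_1v_2$, then the statement for $(v,\xi)$ is equivalent to the statement for $(v',\xi')$, for any regular dominant $\xi'$.}

Use reduced words for $v_1$ and $v_2$. The letters whose deletion gives an element of $\cmin$ are the same for $v$ and $v'$. The actions of $D$ on the coordinates also agree. Let $j$ be such a letter, and let its deletion give $w=w_1w_2$.

Put $t'_{z'}=\xi'(z'^{-1})$. Let $\X'\subset G^2\times\A^2$ be the closure of
\[
\{(g_1,g_2,z,z')\mid zz'\ne0,\ t_zg_1t'_{z'}g_2\in X\}.
\]
Let $\mathcal Z$ be the set of points over $zz'=0$ which satisfy
\[
\begin{cases}
g_1t'_{z'}g_2\in B^-w_1w_2B&\text{if }z'\ne0,\\
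g_2t_zg_1\in B^-w_2w_1B&\text{if }z\ne0,\\
g_1\in B^-w_1B,\ g_2\in B^-w_2B&\text{if }z=z'=0.
\end{cases}
\]
We claim that near each point of $\mathcal Z$, the set $\X'\cap\{zz'=0\}$ is contained in $\mathcal Z$.

At points of the first two kinds this is Proposition \ref{opencell}. For the third kind, there are automorphisms as in \eqref{autos} at each of $t_z$ and $t'_{z'}$, and they preserve both $\X'$ and $\mathcal Z$. So we may restrict to $T\Sigma_{w_1}\times T\Sigma_{w_2}$. By \eqref{monomial}, on each component there, $a_i^e$ is a constant times a Laurent monomial. If the constant is nonzero, the exponents of $z$ and $z'$ are positive, by Lemma \ref{positive} for $w_1w_2$ and for $w_2w_1$. Thus every $a_i$ vanishes over $zz'=0$, which proves the claim.

Now intersect $\X'$ with the hypersurface $a_j=1$ in $T\Sigma_{v_1}\times T\Sigma_{v_2}\times\A^2$. The set $\mathcal Z$ meets this hypersurface exactly in the locus where $zz'=0$ and $a_i=0$ for all $i\ne j$. By the claim, the completion of the intersection along this locus is given by a finite algebra $A_j$ over
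\[
A=\text{the $(zz')$-adic completion of }\CC[T^2\times\A^2].
\]
The ring $A$ is regular with connected spectrum, so it is a domain.

For an algebraically closed field $\Omega\supset A$, regard $E_j=\operatorname{Hom}_A(A_j,\Omega)$ as a finite subset of $\Omega^{l+1}$. For two such letters $j,j'$, the truth of
\begin{equation}\label{linked}
E_j\subset D(\Omega)\,E_{j'}
\end{equation}
does not depend on $\Omega$. First take $\Omega$ to be an algebraic closure of $\CC(T^2,z')((z))$. Then $E_j$ consists of the solutions with $a_j=1$ and all other coordinates of positive valuation. Move $t'_{z'}$ and the second torus factor to the left. This rescales the coordinates by units and replaces $\tau$ by another generic point. So \eqref{linked} is the statement for $(v,\xi)$. For an algebraic closure of $\CC(T^2,z)((z'))$, it is the statement for $(v',\xi')$.

\emph{Step 2. The case $v=sys$.}

Every simple reflection occurs in $v$, and $v$ is not elliptic. By (W) and Step 1, we may assume that $v=sys$ is reduced, with $s=s_\alpha$. We may also choose $\xi$ freely (take $v_2=1$ in Step 1). Deleting a letter of $y$ gives a word with a non-reduced rotation. So the elements of $\cmin$ below $v$ are $w=ys$ and $w'=sy$. The transpose anti-automorphism of $G$ reverses words and takes varieties of type $\cc$ to varieties of type $\cc$. It is therefore enough to treat $w$-points.

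The root $\gamma=w^{-1}\alpha$ is positive, and $\gamma\ne\alpha$ since $w$ is elliptic. None of the weights $\mu_i$ of $w$ is a multiple of $\alpha$. Indeed, for a letter of $y$, Lemma \ref{positive} for $w'$ shows that $s\mu_i$ is also positive on the dominant chamber. For the last letter we have $\beta_i=-w\alpha$, and $\mu_i\in\mathbb Q\alpha$ would force $\gamma=\pm\alpha$. So we can keep $\langle\alpha,\xi\rangle$ fixed and make
\[
N=\min\bigl(\langle\gamma,\xi\rangle,\ \langle\mu_1,\xi\rangle,\dots,\langle\mu_l,\xi\rangle\bigr)
\]
as large as we like.

Let $a$ be a $w$-point with $a_1=1$, and put $\epsilon=\alpha(t_z\tau)^{-1}$. We have $x_\alpha(1)\dot s=x_{-\alpha}(1)x_\alpha(-1)$. Move $x_{-\alpha}(1)$ to the left past $t_z\tau$, and then by conjugation to the right end. This gives
\[
t_z\tau\,x_\alpha(-1)\,\sigma'\in X,
\]
where $\sigma'\in\Sigma_w$ has coordinates $(a_2,\dots,a_l,a_{l+1}-\epsilon)$. Let $\nu>0$ be the least valuation of these coordinates. We show that $\nu\ge N$.

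Suppose $\nu<N$. Let $\mathfrak a\subset\mathfrak b$ be the ideals of elements of valuation $>\nu$ and $\ge\nu$. Put $g'=\tau x_\alpha(-1)\sigma'$, an $\mathfrak o$-point of $\X$. Apply \eqref{autos} with $u=\dot w^{-1}x_\alpha(-1)\dot w$, which lies in the root subgroup of $\gamma$. The result $g''$ is congruent to $g'u^{-1}$ modulo $\mathfrak a$, and to $\tau\dot w$ modulo $\mathfrak b$.

Lift $g''$ through the \'etale map \eqref{etale} for $w$. The unipotent components of the lift are trivial modulo $\mathfrak b$, so the factors in parentheses in \eqref{autos} are trivial modulo $\mathfrak a$. The slice coordinates of the lift lie in $\mathfrak a$, by \eqref{monomial}. Hence $g''$ lies in $B^-wB$ modulo $\mathfrak a$. The same then holds for $g'$ and for $x_\alpha(1)\dot s\,\sigma'\in\Sigma_v$. Since $\Sigma_v\cap B^-wB$ lies in the first axis, the coordinates of $\sigma'$ lie in $\mathfrak a$. This is a contradiction.

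Thus $a_2,\dots,a_l$ have valuation at least $N$, and $a_{l+1}$ has valuation $\langle\alpha,\xi\rangle$. The characters $\beta_1=\alpha$ and $\beta_{l+1}=-v\alpha$ are opposite on $D$. Act by $h\in D(\KK)$ with $\alpha(h)=a_{l+1}$. The last coordinate becomes $1$, and the first acquires positive valuation. The other valuations change by amounts independent of $N$. For large $N$ the result is a $w'$-point.
\end{proof}

\begin{corollary}\label{adjacent}
Let $E$ be a component of the special fibre of the normalization of $\X$, lying over $\overline{B^-wB}$ with $w\in\cmin$.
\begin{enumerate}
\item Every component which meets $E$ in codimension one lies over $\overline{B^-w'B}$ for some $w'\in\cmin$.
\item If $v,w,w'$ are as in Proposition \ref{flip}, then $E$ meets a component over $\overline{B^-w'B}$ above the generic point of $B^-vB$.
\end{enumerate}
\end{corollary}

\begin{proof}
A prime divisor of $E$ maps onto a prime divisor of $\overline{B^-wB}$. If the latter meets the open cell, (1) follows from Proposition \ref{opencell}. Otherwise it is some $\overline{B^-vB}$ with $\ell(v)=l+1$.

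Normalization commutes with regular base change. So we may replace $\X$ by the base change of $\X_v$ to $\CC(T)[[z]]$, and then by an irreducible component $\mathcal Y$ containing the axis of $w$. The geometric generic fibre of $\mathcal Y$ is a union of Galois conjugate curves. One of them contains a $w$-point, and so is the closure of its $D$-orbit.

On this orbit the valuation of each nonzero coordinate is an affine function of the valuation of $h\in D(\KK)$. By Proposition \ref{flip}, the orbit is closed, and its integral points form an annulus with the $w$-points and the $w'$-points as its two boundary circles. The interior reduces to the origin. So the normalization of $\mathcal Y$ is finitely covered by a model $xy=\pi$ of this annulus, over a finite extension of the base. Its special fibre consists of two curves, one over each axis, which meet above the origin. This gives (1) and (2).
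\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(1)]
The normalization $\tilde\V$ is the spectrum of a positively graded domain. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, its hypersurface $z=0$ is connected in codimension one. By \eqref{chart} and Proposition \ref{opencell}, each $\hat Z_w$ with $w\in\cmin$ is a component of $\Spec R/\gr I$ of multiplicity $d$.

By Lemma \ref{cone}, every divisor of $\hat Z_w$ meets $\hat Z_w^\circ$. So Corollary \ref{adjacent}(1) holds for $\tilde\V$ as well. By connectedness, every component of its special fibre lies over some $\hat Z_w$.
\end{proof}

\begin{remark}
It follows that the closure of the image of $X$ in the wonderful compactification of the adjoint group meets the closed orbit $\B$ exactly in $Z$. Indeed, by the Cartan decomposition, an arc in $X$ with limit in $\B$ has the form $a(z)t_zb(z)$ for some regular dominant $\xi$. Then $b(0)a(0)$ lies in the special fibre of $\X$.
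\end{remark}

\section{Gluing the components}\label{gluing}

For $v\in W$, let $\Gamma(v)$ be the graph on $\{w\in\cmin\mid w\le v\}$ in which two vertices are joined if they lie below a common element $u\le v$ of length $l+1$.

\begin{proposition}\label{connected}
Under the hypotheses of Theorem \ref{main1}(2), every nonempty $\Gamma(v)$ is connected.
\end{proposition}

\begin{proof}
First let $v$ have minimal length in its class. It is then elliptic, by (W). By the hypothesis and (HL), $X\cap T\Sigma_v$ is irreducible, and hence so is $\X_v$. By \eqref{conj}, $\X_v$ is homogeneous for the grading
\[
\deg\tau=0,\qquad\deg z=e,\qquad\deg a_i=e\langle\mu_i,\xi\rangle .
\]
The last degrees are positive, by Lemma \ref{positive} for $v$. So over $\CC(T)$ we have an irreducible cone, and its hypersurface $z=0$ is connected in codimension one. By Theorem \ref{main1}(1), the components of this hypersurface are the varieties $\Sigma_v\cap\overline{B^-wB}$, for $w$ a vertex of $\Gamma(v)$. Two of them meet in codimension one exactly when the vertices are joined.

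For general $v$, let $Q$ be any word with Demazure product $v$. It contains a reduced word for $u$ exactly when $u\le v$. Let $\Gamma(Q)$ be the graph whose vertices are the $l$-element sets of positions which spell an element of $\cmin$. Two such sets are joined if their union has $l+1$ elements.

The natural map $\Gamma(Q)\to\Gamma(v)$ takes each edge to an edge or a vertex, and it is onto on vertices and on edges. Its fibres are connected, because subword complexes are shellable \cite{KM04}. So $\Gamma(Q)$ is connected if and only if $\Gamma(v)$ is. Rotating $Q$ does not change $\Gamma(Q)$. By (W), if $v$ does not have minimal length, we may therefore assume that $v=sys$. The rotated word $yss$ has Demazure product $ys$, and we finish by induction on length.
\end{proof}

The next lemma holds in every characteristic.

\begin{lemma}\label{glue}
Suppose that every nonempty $\Gamma(v)$ is connected. Let $f_w\in k[\hat Z_w]$, for $w\in\cmin$, be functions which agree on the common divisors $\hat Z_v$ with $\ell(v)=l+1$. Then they are the restrictions of one element of $R$. Moreover, $\hat Z$ satisfies Serre's condition $S_2$.
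\end{lemma}

\begin{proof}
For any $v$, the functions $f_w$ with $w\le v$ agree on $\hat Z_v^\circ$, since $\Gamma(v)$ is connected. Intersections are reduced, so they glue to a function on $\bigcup\hat Z_w^\circ$. This function is a sum of sections of the $\LL_\lambda$ on $Z$. Only dominant $\lambda$ occur, by Lemma \ref{cone}, and these sections lift to $R$ by (S).

A function defined off a subset of codimension $2$ in $\hat Z$ extends to each normal component. By the first part it extends to $\hat Z$. This is the condition $S_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(2)]
Let $\tilde\V_0$ be the special fibre of $\tilde\V$. It has no embedded components, since $\tilde\V$ is normal. As $d=1$, the map $\V\to\A^1$ is smooth at the generic point of each $\hat Z_w$. So $\tilde\V_0$ is reduced and has one component over each $\hat Z_w$. This component is finite and birational over the normal variety $\hat Z_w$, and so is isomorphic to it.

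By Corollary \ref{adjacent}(2), a function on $\tilde\V_0$ gives functions $f_w$ as in Lemma \ref{glue}. Hence $R\to\CC[\tilde\V_0]$ is onto, with kernel $J$. The graded Nakayama lemma gives $\tilde\V=\V$. So $\gr I=J$. The open subset $X\times\mathbb G_m$ of $\V$ is normal, and hence so is $X$.
\end{proof}

\section{Proof of Theorem \ref{main2}, parts (1) and (3)}\label{cases}

Fix a row of Table \ref{table}. The variety $X$ is the closure of a class of codimension $\dim L=l$. In \S\S\ref{typeC}--\ref{exceptional} we check that, in characteristic zero and hence in good characteristic,
\begin{equation}\label{ratio}
m\dim u^L\le\dim u^G\quad\text{for all unipotent }u\in L .
\end{equation}

\subsection{Counting points}

\begin{proposition}\label{count}
Assume \eqref{ratio}. Let $w'$ be elliptic of minimal length and lie above an element of $\cmin$. Then $X\cap Bw'B$ is nonempty and irreducible, in every characteristic.
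\end{proposition}

\begin{proof}
Let $\theta$ be the smallest rotation angle of $w'$. By \cite[\S1]{HN12}, cyclic shifts lead from $w'$ to an element $w''$ which rotates a nonzero dominant vector $\lambda$ through the angle $\theta$. This element also lies above some $w\in\cmin$. Therefore
\[
|\lambda|^2\cos\theta=(\lambda,w''\lambda)\le(\lambda,w\lambda)\le|\lambda|^2\cos(2\pi/m),
\]
and $\theta\ge2\pi/m$.

Let $Y=\{(u,xB)\in U_P\times G/B\mid x^{-1}ux\in Bw'B\}$. Over $\mathbb F_q$, decompose the permutation module on $G/B$ as $\bigoplus_\chi\rho_\chi\otimes\chi_q$. Here $\chi$ runs over the irreducible characters of $W$, and $\chi_q$ is the corresponding module for the Hecke algebra. Then
\begin{equation}\label{trace}
|Y(\mathbb F_q)|=q^{\dim U_P}\sum_\chi\dim\rho_\chi^{U_P(\mathbb F_q)}\,\tr(T_{w'},\chi_q).
\end{equation}
Let $a_\chi$ and $A_\chi$ be the lowest and highest exponents of $q$ in the polynomial $\dim\rho_\chi$. We bound the two factors in each term.

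The first factor is a polynomial in $q$ which does not depend on the characteristic. For large $q$ it is the character value of $\rho_\chi$ at a central element of $L(\mathbb F_q)$ with centralizer $L$ \cite[Proposition 2.1]{BLST18}. In good characteristic, \cite[Theorem 1.1]{BLST18} bounds this value by a constant times $(\dim\rho_\chi)^\kappa$, where $\kappa$ is the largest ratio $\dim u^L/\dim u^G$. By \eqref{ratio}, the polynomial has degree at most $A_\chi/m$.

The trace of $T_{w'}$ is unchanged by cyclic shifts. By \cite[\S5]{HN12} we may assume that, for a suitable $r$, the element $T_{w'}^r$ is the even power $T_{w_0}^{r\theta/\pi}$ times a product of generators $T_s$. Each $T_s$ is self-adjoint of norm at most $q$. The element $T_{w_0}^2$ acts on $\chi_q$ by $q^{2\ell(w_0)-a_\chi-A_\chi}$ \cite{BM97}. Hence
\[
|\tr(T_{w'},\chi_q)|\le\chi(1)\,q^{\ell(w')-(a_\chi+A_\chi)/m}.
\]

For $\chi\ne1$ we have $a_\chi>0$. So \eqref{trace} is asymptotic to $q^{\dim U_P+\ell(w')}$. Every component of $Y$ has at least this dimension, because $Y$ is the preimage of an orbit in $G/B\times G/B$. By the Lang--Weil estimate, $Y$ is geometrically irreducible in every positive characteristic, and hence in characteristic zero. Its preimage in $U_P\times G$ maps onto $X\cap Bw'B$.
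\end{proof}

Let $k=\CC$. Taking $w'=w\in\cmin$ shows that $X$ is of type $\cc$. It also shows that $X\cap T\Sigma_w$ is a single $T$-orbit, so $T^w$ acts transitively on $X\cap\Sigma_w$ (compare \cite[4.2]{HL12}). To prove $d=1$, we need a fixed point. The order of $T^w$ is the value of the characteristic polynomial at $1$. If this equals the order of the center of $G$, there is nothing to check.

\subsection{Type $C_n$}\label{typeC}
Let $L=GL_j^{\,b}$ and $u=(u_1,\dots,u_b)$. Let $c_{a,i}$ be the column lengths of the partition of $u_a$. The formula for the dimension of a symplectic class and the Cauchy--Schwarz inequality give
\[
\dim u^G\ge2n^2-2\sum_i\Bigl(\sum_ac_{a,i}\Bigr)^2\ge2b\sum_a\Bigl(j^2-\sum_ic_{a,i}^2\Bigr)=m\dim u^L .
\]
In the two-row case, suppose that $u$ is nontrivial in $i\le s$ factors. Then $\dim u^L=2i$ and $\dim u^G=2i(2n-2i+1)$. So \eqref{ratio} holds in both cases.

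Write the partition of $X$ as $[2b_1,2b_2,\dots]$. The representative $w\in\cmin$ of \cite[\S3.4]{GP00} is a Coxeter element of minimal length for $H=\prod Sp_{2b_i}$, and $T^w$ is the center of $H$. So $\Sigma_w\cap H$ is Steinberg's cross-section for $H$. Its unipotent element lies in $X$ and is fixed by $T^w$. Thus $d=1$.

\subsection{Type $D_n$}
If $u$ is nontrivial in $i\le s$ factors, then $\dim u^L=2i$ and $\dim u^G=2i(2n-2i-1)$. This gives \eqref{ratio}. The group $T^w$ has order $4$, so it is central.

\subsection{Exceptional types}\label{exceptional}
In types $G_2$ and $F_4$, and in the rows with $m=6$, the inequality \eqref{ratio} can be read from \cite[Table 1]{BLST18}. The other rows use the following dimensions \cite[Ch.~13]{Car85}. In $E_6$ the class $A_1$ has dimension $22$. In $E_7$ the classes $A_1$, $2A_1$, $(3A_1)'$ have dimensions $34$, $52$, $64$. For $E_8$ the first line below is $\dim u^G$. The other two lines give the largest value of $\dim u^L$ for the indicated $L$.
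\begin{center}\scriptsize\setlength{\tabcolsep}{2.5pt}
\begin{tabular}{l|ccccccccccc}
 & $A_1$ & $2A_1$ & $3A_1$ & $4A_1$ & $A_2$ & $A_2{+}A_1$ & $A_2{+}2A_1$ & $A_2{+}3A_1$ & $2A_2$ & $2A_2{+}A_1$ & $2A_2{+}2A_1$\\ \hline
$E_8$ & 58 & 92 & 112 & 128 & 114 & 136 & 146 & 154 & 156 & 162 & 168\\
$A_2{+}3A_1$ & 4 & 6 & 8 & 10 & 6 & 8 & 10 & 12\\
$2A_2{+}2A_1$ & 4 & 8 & 10 & 12 & 6 & 10 & 12 & 14 & 12 & 14 & 16
\end{tabular}
\end{center}
When $L$ has type $sA_1$, an element of type $iA_1$ has $\dim u^L=2i$. These values give \eqref{ratio} in every remaining row.

The group $T^w$ is central except for $G_2(a_1)$, $F_4(a_1)$ and $F_4(a_3)$. In these rows $\cc$ has Carter type $A_2$, $B_4$ and $D_4(a_1)$, and $T^w$ is the center of a subgroup $H\supset T$ of type $A_2$, $B_4$ and $D_4$.

Each orbit of an elliptic element on the roots contains an inversion. In these three rows $w$ is regular of order $m$ and has exactly $l$ orbits, so each orbit contains only one. Hence $w$ also has minimal length for $H$. By Lemma \ref{finite} for $H$, the set $\Sigma_w\cap H$ contains a unipotent element which is regular in $A_2$, regular in $B_4$, or of type $[5,3]$ in $D_4$. By Dynkin's tables \cite{Dyn52}, these elements lie in $G_2(a_1)$, $F_4(a_1)$ and $F_4(a_3)$. Thus $d=1$.

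\subsection{Arbitrary characteristic}
Theorem \ref{main1}(2) now proves (1) and (3) over $\CC$, and hence in characteristic zero. Let $k$ be arbitrary. Put $r_n=\dim(R/J)_{\le n}$, which does not depend on $k$ by (S).

By Proposition \ref{count} and (HL), $X$ meets $\Sigma_w$ for each $w\in\cmin$. For $\tau\in T$, formula \eqref{conj} and Lemma \ref{positive} give a curve $t_z\tau\sigma(a)$ in $X$, with $z=\epsilon^e$, on which $a\to0$ as $\epsilon\to0$. So the leading form of any element of $I$ vanishes at all pairs $(g,\tau\dot wg^{-1})$. Thus $\gr I\subset J$ and $\dim k[X]_{\le n}\ge r_n$.

On the other hand, $\dim k[X]_{\le n}$ is the rank of the map $k[G]_{\le n}\to k[G\times U_P]$. This map is obtained by base change from $\mathbb Z$, so its rank is at most its rank $r_n$ over $\CC$. Hence $\gr I=J$.

The graphs $\Gamma(v)$ do not depend on $k$. So the equidimensional scheme $\hat Z$ satisfies $S_2$, by Proposition \ref{connected} and Lemma \ref{glue}. It follows that the cone $\V$ satisfies $S_2$ \cite[5.12.2]{EGA}, and therefore so does $X$. The variety $X$ is a finite union of classes of even dimension, so it is regular in codimension one. By Serre's criterion it is normal. \qed

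\section{Generators}\label{generators}

Lifts of homogeneous generators of $\gr I$ generate $I$. So Theorem \ref{main2}(2) follows from the next proposition. Its proof is Ramanathan's argument for Schubert varieties (see \cite[\S3.5]{BK05}).

\begin{proposition}
Let $\lambda$ be dominant and let $\varpi$ be a fundamental weight occurring in $\lambda$. Then $J_{\lambda+\varpi}=J_\lambda R_\varpi$.
\end{proposition}

\begin{proof}
By (S) and semicontinuity, we may assume that $k$ has positive characteristic. The variety $(G/B)^4$ has a Frobenius splitting compatible with all the subvarieties given by Schubert conditions on consecutive factors \cite[\S2.3]{BK05}. Write it as $\B\times\B$, with the first copy of $\B$ formed by the two middle factors. Then $Z\times\B$ and the diagonal are compatibly split.

Let $\B_\lambda$ be the product of partial flag varieties to which $\LL_\lambda$ descends as an ample bundle, and let $\bar Z$ be the image of $Z$ in it. Push the splitting forward to $\B_\lambda\times\B_\varpi$. The diagonal maps onto the graph of the projection $\B_\lambda\to\B_\varpi$.

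An element of $J_{\lambda+\varpi}$ is a section of the ample bundle $\LL_\lambda\boxtimes\LL_\varpi$ on this graph. It vanishes on the intersection with $\bar Z\times\B_\varpi$, which is reduced. Extend it by zero to $\bar Z\times\B_\varpi$, and then to all of $\B_\lambda\times\B_\varpi$ using the splitting. The extension lies in $J_\lambda\otimes R_\varpi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
Under $R_\lambda\simeq\End V_\lambda$ we have $J_\lambda=M_\lambda^\perp$. The set $\cmin$ is closed under inversion, so $M_\lambda$ is closed under Hermitian adjoints. Hence $\End V_\lambda=M_\lambda\oplus M_\lambda^\perp$. By Theorem \ref{main2}(1), the map $\bigoplus M_\lambda\to\CC[X]$ is a filtered isomorphism for every $\xi$. This gives (1), the existence and uniqueness of the $A_\mu$, and the basis of $I$. If $A_\mu\ne0$, then $\langle\lambda-\mu,\xi\rangle>0$ for every regular dominant $\xi$, which gives the remaining claim.
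\end{proof}

\begin{example}
For the class $[2^n]$ in $Sp_{2n}$ we have $\cmin=\{w_0\}$ and $M_\lambda=V_{2\lambda}$. Corollary \ref{explicit}(1) then gives the same decomposition as the Cartan--Helgason theorem gives for $Sp_{2n}/GL_n$.
\end{example}

\begin{example}
For $E_8(a_7)$, every $w\in\cc$ satisfies $1-w=w^{-1}$. So the generators $p_\lambda\dot w$ of $M_\lambda$ have weights conjugate to $\lambda$. Consequently, if $\lambda$ is not a weight of $V_\mu$, every copy of $V_\mu$ in $\End V_\lambda$ consists of leading forms of equations of $X$. For instance, each of the eight fundamental spaces $\End V_\varpi$ contains one copy of the adjoint representation. Seven of these copies give equations, and the remaining one gives the only copy in $\CC[X]$.
\end{example}

\begin{thebibliography}{BLST18}

\bibitem[BLST18]{BLST18} R.~Bezrukavnikov, M.~W. Liebeck, A.~Shalev, and P.~H. Tiep. Character bounds for finite groups of Lie type. {\em Acta Math.}, 221:1--57, 2018.

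\bibitem[Bri03]{Bri03} M.~Brion. Multiplicity-free subvarieties of flag varieties. In {\em Commutative algebra}, Contemp. Math. 331, pages 13--23. Amer. Math. Soc., 2003.

\bibitem[BK05]{BK05} M.~Brion and S.~Kumar. {\em Frobenius splitting methods in geometry and representation theory}. Birkh\"auser, 2005.

\bibitem[Bro93]{Bro93} B.~Broer. Line bundles on the cotangent bundle of the flag variety. {\em Invent. Math.}, 113:1--20, 1993.

\bibitem[Bro94]{Bro94} B.~Broer. Normality of some nilpotent varieties and cohomology of line bundles on the cotangent bundle of the flag variety. In {\em Lie theory and geometry}, Progr. Math. 123, pages 1--19. Birkh\"auser, 1994.

\bibitem[Bro98]{Bro98} A.~Broer. Normal nilpotent varieties in $F_4$. {\em J. Algebra}, 207:427--448, 1998.

\bibitem[BM97]{BM97} M.~Brou\'e and J.~Michel. Sur certains \'el\'ements r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne--Lusztig associ\'ees. In {\em Finite reductive groups}, Progr. Math. 141, pages 73--139. Birkh\"auser, 1997.

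\bibitem[Car85]{Car85} R.~W. Carter. {\em Finite groups of Lie type}. Wiley, 1985.

\bibitem[Dyn52]{Dyn52} E.~B. Dynkin. Semisimple subalgebras of semisimple Lie algebras. {\em Mat. Sbornik}, 30:349--462, 1952.

\bibitem[GP00]{GP00} M.~Geck and G.~Pfeiffer. {\em Characters of finite Coxeter groups and Iwahori--Hecke algebras}. Oxford University Press, 2000.

\bibitem[EGA]{EGA} A.~Grothendieck. \'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie. {\em Publ. Math. IH\'ES}, 24, 1965.

\bibitem[SGA2]{SGA2} A.~Grothendieck. {\em Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}. North-Holland, 1968.

\bibitem[He06]{He06} X.~He. Unipotent variety in the group compactification. {\em Adv. Math.}, 203:109--131, 2006.

\bibitem[HL12]{HL12} X.~He and G.~Lusztig. A generalization of Steinberg's cross section. {\em J. Amer. Math. Soc.}, 25:739--757, 2012.

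\bibitem[HN12]{HN12} X.~He and S.~Nie. Minimal length elements of finite Coxeter groups. {\em Duke Math. J.}, 161:2945--2967, 2012.

\bibitem[HT08]{HT08} X.~He and J.~F. Thomsen. Frobenius splitting and geometry of $G$-Schubert varieties. {\em Adv. Math.}, 219:1469--1512, 2008.

\bibitem[Jan03]{Jan03} J.~C. Jantzen. {\em Representations of algebraic groups}. Amer. Math. Soc., second edition, 2003.

\bibitem[JS17]{JS17} B.~Johnson and E.~Sommers. Equations for some nilpotent varieties. arXiv:1706.04820, 2017.

\bibitem[Knu07]{Knu07} A.~Knutson. Automatically reduced degenerations of automatically normal varieties. Preprint, 2007.

\bibitem[KM04]{KM04} A.~Knutson and E.~Miller. Subword complexes in Coxeter groups. {\em Adv. Math.}, 184:161--176, 2004.

\bibitem[Kos63]{Kos63} B.~Kostant. Lie group representations on polynomial rings. {\em Amer. J. Math.}, 85:327--404, 1963.

\bibitem[Kum88]{Kum88} S.~Kumar. Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture. {\em Invent. Math.}, 93:117--130, 1988.

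\bibitem[Lus11]{Lus11} G.~Lusztig. From conjugacy classes in the Weyl group to unipotent classes. {\em Represent. Theory}, 15:494--530, 2011.

\bibitem[Ste65]{Ste65} R.~Steinberg. Regular elements of semisimple algebraic groups. {\em Publ. Math. IH\'ES}, 25:49--80, 1965.

\bibitem[Tho00]{Tho00} J.~F. Thomsen. Normality of certain nilpotent varieties in positive characteristic. {\em J. Algebra}, 227:595--613, 2000.

\bibitem[Vin95]{Vin95} E.~B. Vinberg. The asymptotic semigroup of a semisimple Lie group. In {\em Semigroups in algebra, geometry and analysis}, pages 293--310. de Gruyter, 1995.

\bibitem[Wey89]{Wey89} J.~Weyman. The equations of conjugacy classes of nilpotent matrices. {\em Invent. Math.}, 98:229--245, 1989.

\end{thebibliography}

\end{document}
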